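\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\Order}{\mathop{\rm O}\nolimits}
\newcommand{\Sign}{\mathop{\rm sign}\nolimits}
\def\Cset{\mathbb{C}}
\def\Nset{\mathbb{N}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\qf{\mathfrak{q}}
\def\Pf{\mathfrak{P}}
\def\Qf{\mathfrak{Q}}
\def\sv{\boldsymbol{s}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\Per{\mathcal{P}}
\def\R{\mathcal{R}}

\title{A short proof of chaos for billiards in circular polygons}
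\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A circular polygon is a closed, strictly convex $C^1$ curve made of finitely many circular arcs. Clarke and Ram\'{\i}rez-Ros proved that the billiard in such a curve has, near the boundary, a return map semiconjugate to a transitive subshift on infinitely many symbols which has every full shift as a factor. We give a short proof of this theorem, for the same subshift. A sliding orbit is a solution of two scalar equations per arc. Once the itinerary is prescribed, these equations become a fixed point problem in a product of intervals, and Brouwer's theorem applies. One further estimate shows that the semiconjugacy is a conjugacy.
\end{abstract}

\noindent
\textbf{Keywords:}
Billiards, circular polygons, symbolic dynamics, sliding trajectories, anti-integrable limit

\section{Introduction}

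A billiard particle travels along straight lines inside a closed plane curve $\Gamma$ and is reflected elastically when it meets $\Gamma$. If $\Gamma$ is $C^1$ and strictly convex, the passage from one impact to the next is a homeomorphism $f$ of the cylinder $\M = \Tset \times [0,\pi]$, called the \emph{billiard map}. The coordinates $(\varphi,\theta)$ are the position of the impact and the angle of reflection.

The motion near $\partial\M$ depends on the regularity of $\Gamma$. If $\Gamma$ is smooth enough and has positive curvature, then caustics accumulate on it~\cite{Lazutkin}, and they keep every orbit away from the boundary. Hubacher~\cite{Hubacher} showed that a jump in the curvature destroys all caustics near $\Gamma$. The simplest curves with such jumps are the \emph{circular polygons}. These are the closed, strictly convex $C^1$ curves that consist of $k>1$ circular arcs, consecutive arcs having different radii. The points where two arcs meet are the \emph{nodes}. An orbit is \emph{sliding} if it goes round $\Gamma$ hitting each arc in turn.

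Our purpose is to give a simple proof of the main theorem of~\cite{CR}.

\begin{theorema}[Clarke \& Ram\'{\i}rez-Ros]\label{thm:A}
Let $\Gamma$ be a circular polygon. There is a set $\J \subset \M$, accumulating on $\partial\M$, such that the return map $F:\J\to\J$ of $f$ is topologically semiconjugate to a transitive subshift on infinitely many symbols. The full $N$-shift is a topological factor of this subshift for every $N\in\Nset$, and $F$ has infinite topological entropy.
\end{theorema}

The precise statements are Proposition~\ref{prop:Shift} and Theorem~\ref{thm:Chaos}. They concern the same subshift as~\cite{CR}, and they include the assertions about periodic points made there. A symbol records the number of impacts on each arc during one turn, together with one sign per node.

In the introduction of~\cite{CR} it is suggested that the semiconjugacy should be a conjugacy. This is so, and as far as we know it has not been proved before.

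\begin{theorema}\label{thm:B}
If the least number of impacts allowed in a symbol is large enough, then the semiconjugacy of Theorem~\ref{thm:A} is a homeomorphism.
\end{theorema}

The other results in the introduction of~\cite{CR} also follow quickly from our construction. Let $(\varphi_l,\theta_l)_{l\in\Zset}$ be a counter-clockwise sliding orbit. At either end, it is \emph{bounded} if $\liminf\theta_l>0$, \emph{asymptotic} if $\theta_l\to0$, and \emph{oscillatory} otherwise. For clockwise orbits one uses $\pi-\theta_l$. Let $\Pi(p,q)$ be the set of orbits that close after $p$ turns and $q$ impacts, and let $\Pi(q)=\bigcup_p\Pi(p,q)$. We write $L(g)$ for the length of a periodic orbit $g$, and $|\Gamma|$ and $\kappa$ for the length and the curvature of $\Gamma$.

\begin{theorema}[Clarke \& Ram\'{\i}rez-Ros]\label{thm:C}
Let $\Gamma$ be a circular polygon with $k$ arcs.
\begin{enumerate}[(a)]
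\item All nine combinations of backward and forward behaviour occur, in both senses of rotation.
\item There are $0<a<b$ such that uncountably many generic sliding orbits satisfy $a|l|\le1/\theta_l\le b|l|$ for large $|l|$. No orbit in the interior of $\M$ satisfies $\lim_{l\to+\infty}l\theta_l=0$.
\item There are $c_\star(p),M_\star,h_\star>0$ such that $\#\Pi(p,q)\ge c_\star(p)q^{kp-1}$ for fixed $p$ and large $q$, and $\#\Pi(q)\ge M_\star\rme^{h_\star q}/q$ for large $q$.
\item There are constants $c_-\le-\pi^2|\Gamma|/6<c_+=-\frac1{24}\big[\int_\Gamma\kappa^{2/3}\,{\rm d}s\big]^3$ such that, for each $c\in[c_-,c_+]$, some orbits $g_q\in\Pi(1,q)$ satisfy $L(g_q)=|\Gamma|+c/q^2+\Order(1/q^3)$ as $q\to+\infty$.
\end{enumerate}
\end{theorema}

We do not pursue the refinements of Theorem~\ref{thm:C} found in~\cite{CR}, such as explicit constants in~(c) or paths of forward asymptotic orbits in~(b).

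Let us place these results among earlier ones. Billiards in circular polygons were first explored numerically~\cite{BenettinStrelcyn}. B\'alint, Hal\'asz, Hern\'andez-Tahuil\'an and Sanders~\cite{Balint} computed how the angle of reflection changes at a node, extending a computation of Hubacher, and used their formula in a heuristic study of sliding orbits. Recently Fan and Hasselblatt~\cite{FanHasselblatt} established ergodicity for certain lemon billiards. Those tables are also bounded by circular arcs, but they have corners.

The only proof of Theorem~\ref{thm:A} that we know is the original one, which takes place in the phase space. A fundamental domain is cut into quadrilaterals, the images of their sides are estimated, and the quadrilaterals are shown to be stretched across one another. They are then shrunk to disjoint slabs, to which the theory of stretching along paths of Papini and Zanolin~\cite{PapiniZanolin} is applied. The properties of the subshift come from recursive bounds on the sets of reachable symbols.

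We solve for the whole orbit at once. The unknowns are the angle of reflection $\psi_j$ on the $j$-th arc visited, and the tilt $u_j$ of the link that leaves this arc. There is one equation for each arc and one for each node. The main step is to solve the node equation for the \emph{tilt}, given the angles on both sides. It has two solutions $\pm u_j$, which explains the signs in the symbols, and $|u_j|$ is smaller than both angles. This inequality alone makes the arc equations into a self-map of a product of intervals. Brouwer's theorem gives the periodic orbits, and their limits give all the others. As for the subshift, all its properties can be read off one explicit family of symbols.

Several ingredients are borrowed. The subshift, the intervals~\eqref{eq:Interval} and the weights~\eqref{eq:Weights} all appear in~\cite{CR}. The node equation is the formula of~\cite{Balint} in symmetric form. Constructing an orbit as a fixed point in a space of sequences, with the symbols choosing the branch of an inverse function, is an idea from the anti-integrable limit of Aubry and Abramovici~\cite{AubryAbramovici}; see the survey~\cite{BolotinTreschev}. The closest model is the treatment of the H\'enon map by Sterling and Meiss~\cite{SterlingMeiss}. We use no result from these papers. Besides Brouwer's theorem, we need only that the full $N$-shift has entropy $\log N$, and that entropy does not increase on passing to a factor of a compact system.

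The paper is organised as follows. Section~\ref{sec:Polygons} derives the equations of sliding orbits, and Section~\ref{sec:Fundamental} solves the node equation. The subshift is studied in Section~\ref{sec:Symbols}, and the proof of Theorem~\ref{thm:A} is completed in Section~\ref{sec:Chaos}. Sections~\ref{sec:Conjugacy} and~\ref{sec:Applications}, which are not needed for Theorem~\ref{thm:A}, contain the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Circular polygons and sliding orbits}\label{sec:Polygons}

In this section we fix the notation and turn sliding orbits into solutions of a system of equations.

We identify $\Rset^2$ with $\Cset$ and number the arcs $\Gamma_j$ counter-clockwise by $j\in\Zset$, with $\Gamma_{j+k}=\Gamma_j$. If $\Gamma_j$ has centre $O_j$ and radius $r_j$, then $\Gamma$ is parametrised by
\[
z(\varphi)=O_j+r_j\rme^{\rmi\varphi},\qquad a_j\le\varphi\le a_{j+1},
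\]
where $a_{j+k}=a_j+2\pi$. We set
\[
\delta_j=a_{j+1}-a_j\in(0,2\pi),\qquad \mu_j=\sqrt{r_j/r_{j+1}}\ne1.
\]
At an impact $(\varphi,\theta)$ with $0<\theta<\pi$, the particle arrives with direction $\rmi\rme^{\rmi(\varphi-\theta)}$ and leaves with direction $\rmi\rme^{\rmi(\varphi+\theta)}$. We lift $f(\varphi,\theta)=(\bar\varphi,\bar\theta)$ so that $0<\bar\varphi-\varphi<2\pi$. Then $\varphi+\theta=\bar\varphi-\bar\theta$. The segment between two consecutive impacts is a \emph{link}.

\begin{lemma}\label{lem:Link}
Let $\theta,\bar\theta\in(0,\pi)$.
\begin{enumerate}[(a)]
\item If $a_j\le\varphi<\bar\varphi\le a_{j+1}$, then $f(\varphi,\theta)=(\bar\varphi,\bar\theta)$ if and only if $\bar\theta=\theta$ and $\bar\varphi=\varphi+2\theta$.
\item If $a_j\le\varphi<a_{j+1}<\bar\varphi\le a_{j+2}$, then $f(\varphi,\theta)=(\bar\varphi,\bar\theta)$ if and only if there is $u$ such that
\[
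\varphi+\theta=a_{j+1}+u=\bar\varphi-\bar\theta,\qquad
r_j(\cos u-\cos\theta)=r_{j+1}(\cos u-\cos\bar\theta).
\]
In that case $|u|<\min\{\theta,\bar\theta\}$. We call $u$ the \emph{tilt} of the link.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the billiard in a circle. In (b), we must decide when the line leaving $(\varphi,\theta)$ is the line arriving at $(\bar\varphi,\bar\theta)$. The first condition says that they have the same direction. Their common normal is then $\nu=\rme^{\rmi(a_{j+1}+u)}$. The node $A=z(a_{j+1})$ lies on both circles, so
\[
\langle A-z(\varphi),\nu\rangle=r_j(\cos u-\cos\theta),\qquad
\langle A-z(\bar\varphi),\nu\rangle=r_{j+1}(\cos u-\cos\bar\theta).
\]
The lines coincide exactly when these two numbers are equal. Finally, $\varphi<a_{j+1}<\bar\varphi$ means that $-\bar\theta<u<\theta$. Hence one of the two numbers is positive, and so both are.
\end{proof}

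\begin{definition}
A lifted orbit is \emph{generic sliding} if it hits no node, it has impacts in every interval $(a_j,a_{j+1})$, $j\in\Zset$, and no link between two arcs has tilt zero. We denote by $\R\subset\M$ the set of points at which such orbits enter $\Gamma_1$, and we lift these points to $a_1<\varphi<a_2$.
\end{definition}

For $x\in\R$, let $n_j$ be the number of impacts of its orbit in $(a_j,a_{j+1})$. Let $\psi_j$ be their common angle of reflection, and let $u_j$ be the tilt of the link that passes $a_{j+1}$.

\begin{lemma}\label{lem:Equations}
The points $x\in\R$ correspond bijectively to the sequences $(n_j,\psi_j,u_j)_{j\in\Zset}$, with $n_j\in\Nset$, $\psi_j\in(0,\pi)$ and $0<|u_j|<\min\{\psi_j,\psi_{j+1}\}$, that satisfy
\begin{align}
2n_j\psi_j&=\delta_j+u_j-u_{j-1},\label{eq:Arc}\\
r_j(\cos u_j-\cos\psi_j)&=r_{j+1}(\cos u_j-\cos\psi_{j+1}).\label{eq:Node}
\end{align}
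The point is recovered as $x=(a_1+u_0+\psi_1,\psi_1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Link}, the impacts in $(a_j,a_{j+1})$ start at $a_j+u_{j-1}+\psi_j$, advance in steps of $2\psi_j$, and end at $a_{j+1}+u_j-\psi_j$. This gives~\eqref{eq:Arc}. The same lemma gives~\eqref{eq:Node} and the bound on $u_j$.

Conversely, given such a sequence, consider the points $(a_j+u_{j-1}+(2m-1)\psi_j,\psi_j)$ for $1\le m\le n_j$. The first is to the right of $a_j$. By~\eqref{eq:Arc}, the last is at $a_{j+1}+u_j-\psi_j<a_{j+1}$. By Lemma~\ref{lem:Link}, all these points together form a generic sliding orbit.
\end{proof}

The \emph{itinerary} of $x\in\R$ is the sequence of integers
\[
h(x)=(q_j)_{j\in\Zset},\qquad q_j=n_j\Sign(u_j).
\]
The first return map $F:\R\to\R$ is $F(x)=f^{n_1+\cdots+n_k}(x)$. It shifts the sequence $(n_j,\psi_j,u_j)$ by $k$ places. Thus
\begin{equation}\label{eq:Commute}
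h\circ F=\sigma\circ h,\qquad\mbox{where }\sigma\big((q_j)_j\big)=(q_{j+k})_j.
\end{equation}
Since $f$ is a homeomorphism, and generic orbits avoid nodes and zero tilts, each $q_j$ is locally constant on $\R$. Therefore $h$ is continuous for the product topology, and $F$ is a homeomorphism.

\section{The fundamental lemma}\label{sec:Fundamental}

We now solve the node equation for the tilt. Equation~\eqref{eq:Arc} implies $|\delta_j-2n_j\psi_j|<2\psi_j$. So, when $n_j\ge2$, the angle $\psi_j$ belongs to the interval
\begin{equation}\label{eq:Interval}
B_j(n_j)=\left[\frac{\delta_j}{2n_j+2},\frac{\delta_j}{2n_j-2}\right]\subset(0,\pi).
\end{equation}
We shall consider integers $n_j,n_{j+1}\ge2$ such that
\begin{equation}\label{eq:Admissible}
\alpha_j^-(n_j+1)+1<n_{j+1}<\alpha_j^+(n_j-1)-1,
\end{equation}
where
\[
\alpha_j^-=\frac{\delta_{j+1}}{\delta_j\max\{1,\mu_j\}},\qquad
\alpha_j^+=\frac{\delta_{j+1}}{\delta_j\min\{1,\mu_j\}}.
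\]

\begin{lemma}[Fundamental Lemma]\label{lem:Fundamental}
Assume~\eqref{eq:Admissible}. For all $\psi_j\in B_j(n_j)$ and $\psi_{j+1}\in B_{j+1}(n_{j+1})$, equation~\eqref{eq:Node} has exactly one solution $u_j=U_j(\psi_j,\psi_{j+1})$ with $0<u_j<\min\{\psi_j,\psi_{j+1}\}$. The function $U_j$ is continuous.
\end{lemma}

\begin{proof}
By~\eqref{eq:Interval} and~\eqref{eq:Admissible},
\[
\min\{1,\mu_j\}<\frac{\delta_{j+1}(n_j-1)}{\delta_j(n_{j+1}+1)}
\le\frac{\psi_{j+1}}{\psi_j}\le
\frac{\delta_{j+1}(n_j+1)}{\delta_j(n_{j+1}-1)}<\max\{1,\mu_j\}.
\]
Of the two arcs, let $\psi$ be the angle on the one with smaller radius and $\psi'$ the angle on the other. Let $\mu=\min\{\mu_j,1/\mu_j\}<1$. The inequalities above and equation~\eqref{eq:Node} become
\begin{gather}
\mu\psi<\psi'<\psi,\label{eq:Ratio}\\
(1-\mu^2)\sin^2(u_j/2)=\sin^2(\psi'/2)-\mu^2\sin^2(\psi/2).\label{eq:Half}
\end{gather}
The right side of~\eqref{eq:Half} is positive, since $\sin(\psi'/2)>\sin(\mu\psi/2)\ge\mu\sin(\psi/2)$ by concavity. It is less than $(1-\mu^2)\sin^2(\psi'/2)$, since $\psi'<\psi$. So~\eqref{eq:Half} determines a unique $u_j\in(0,\psi')$, which depends continuously on $\psi$ and $\psi'$.
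\end{proof}

\section{Symbols and the shift map}\label{sec:Symbols}

In this section we define the subshift and establish its properties. The weights
\begin{equation}\label{eq:Weights}
w_j=\frac{\delta_jr_j^{1/3}}{\delta_1r_1^{1/3}}
\end{equation}
are $k$-periodic, and $w_1=1$. The ratio $w_{j+1}/w_j=\mu_j^{-2/3}\delta_{j+1}/\delta_j$ lies strictly between $\alpha_j^-$ and $\alpha_j^+$. Dividing~\eqref{eq:Admissible} by $t$, we see that there are $\epsilon\in(0,1)$ and $t_0>0$ such that, for every $j$,
\begin{equation}\label{eq:Room}
t\ge t_0,\quad|n_j-tw_j|\le\epsilon t,\quad|n_{j+1}-tw_{j+1}|\le\epsilon t
\quad\Longrightarrow\quad n_j,n_{j+1}\ge2\mbox{ and \eqref{eq:Admissible} holds.}
\end{equation}
We fix any integer $\chi\ge\max\{t_0,1/\epsilon\}$.

\begin{definition}
A sequence of integers $\qf=(q_j)_{j\in\Zset}$ is \emph{admissible} if the numbers $n_j=|q_j|\ge2$ satisfy~\eqref{eq:Admissible} for all $j$, and $n_{ik+1}\ge\chi$ for all $i$. Its $i$-th \emph{symbol} is the block $(q_{ik+1},\ldots,q_{ik+k})$. We denote by $\Qf$ the space of admissible sequences, with the product topology, and by $\Pf\subset\Qf$ the set of periodic ones.
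\end{definition}

The map $\sigma$ of~\eqref{eq:Commute} shifts $\Qf$ by one symbol. Note that the signs of the entries are free.

\begin{remark}
This is the shift space of~\cite[Section~5]{CR}, with $\chi=\chi_1$. That paper also imposes bounds $n_j\ge\chi_j$ for $j=2,\ldots,k$, under the hypothesis $\chi_1\gg\chi_2,\ldots,\chi_k$. Those bounds are then automatic, because $n_{j+1}>\alpha_j^-n_j$.
\end{remark}

\begin{proposition}\label{prop:Shift}
The subshift $\sigma:\Qf\to\Qf$ has infinitely many symbols, is topologically transitive, and has sensitive dependence on initial conditions. The set $\Pf$ is dense in $\Qf$. For each $N\in\Nset$, the full $N$-shift is a topological factor of $\sigma$, and it is also conjugate to the restriction of $\sigma$ to a compact invariant set $\Qf_N$.
\end{proposition}

\begin{proof}
Call $|q_1|$ the \emph{size} of a symbol $(q_1,\ldots,q_k)$. For each integer $m\ge\chi$ let
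\[
\sv(m)=\big(m,\lfloor mw_2\rfloor,\ldots,\lfloor mw_k\rfloor\big).
\]
We apply~\eqref{eq:Room} with $t=m$, noting that $\epsilon m\ge1$. It shows that $\sv(m)$ satisfies~\eqref{eq:Admissible}, and that
\begin{equation}\label{eq:Follow}
\mbox{$\sv(m)$ may be followed by any symbol of size $m'\ge\chi$ with $|m'-m|\le\epsilon m$.}
\end{equation}
In particular, $|m'-m|\le1$ is always allowed, and every $\sv(m)$ occurs in $\Qf$.

Let $\qf,\qf'\in\Qf$ and $l\in\Nset$. Let $m$ be the size of the $(l+1)$-th symbol of $\qf$, and $m'$ the size of the $(-l)$-th symbol of $\qf'$. Follow $\qf$ up to its $l$-th symbol, then insert $\sv(m),\ldots,\sv(m')$, changing the size by one at each step, and then follow $\qf'$ from its $(-l)$-th symbol on. The resulting sequence is admissible, which proves transitivity. If $\qf'=\qf$, the central $2l+1$ symbols of $\qf$ and the inserted ones can be repeated periodically. Hence $\Pf$ is dense. Changing the sign of one remote entry proves sensitive dependence.

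Finally, take $m\ge\max\{\chi,N/\epsilon\}$. By~\eqref{eq:Follow}, the symbols $\sv(m),\ldots,\sv(m+N-1)$ may follow one another in any order. Let $\Qf_N$ be the set of all sequences of these symbols. The map $\qf\mapsto(|q_{ik+1}|\bmod N)_{i\in\Zset}$ from $\Qf$ to $(\Zset/N\Zset)^\Zset$ is continuous and commutes with the shifts. Its restriction to $\Qf_N$ is a homeomorphism onto $(\Zset/N\Zset)^\Zset$.
\end{proof}

\section{Chaotic motions}\label{sec:Chaos}

In this section we realise every admissible sequence by an orbit, which completes the proof of Theorem~\ref{thm:A}.

Let $\qf\in\Qf$ and $n_j=|q_j|$. For a sequence $\psi=(\psi_j)_{j\in\Zset}$ in the box $B(\qf)=\prod_jB_j(n_j)$, we define
\begin{equation}\label{eq:Phi}
u_j=\Sign(q_j)\,U_j(\psi_j,\psi_{j+1}),\qquad
\Phi_\qf(\psi)_j=\frac{\delta_j}{2n_j+(u_{j-1}-u_j)/\psi_j}.
\end{equation}

\begin{lemma}\label{lem:FixedPoint}
The map $\Phi_\qf$ sends $B(\qf)$ continuously into itself. Its fixed points are exactly the sequences of angles of the points $x\in\R$ with $h(x)=\qf$.
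\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Fundamental}, $u_{j-1}$ and $u_j$ are continuous in $\psi$ and smaller than $\psi_j$ in absolute value. So the denominator in~\eqref{eq:Phi} lies between $2n_j-2$ and $2n_j+2$, which proves the first claim.

Equation~\eqref{eq:Node} holds by the definition of $u_j$, and $\Phi_\qf(\psi)_j=\psi_j$ is equation~\eqref{eq:Arc}. By Lemma~\ref{lem:Equations}, a fixed point gives a point of $\R$ with itinerary $\qf$. Conversely, the angles of such a point lie in $B(\qf)$ by~\eqref{eq:Interval}, and its tilts are given by~\eqref{eq:Phi} by the uniqueness in Lemma~\ref{lem:Fundamental}. So~\eqref{eq:Arc} makes them a fixed point.
\end{proof}

Let $\I=h^{-1}(\Qf)\subset\R$. Let $\Per$ be the set of periodic points of $F$ in $\I$, and let $\J$ be the closure of $\Per$ in $\I$.

\begin{proposition}\label{prop:Realise}
Let $\qf\in\Qf$.
\begin{itemize}
\item[{\rm({\bf P})}] If $\sigma^p(\qf)=\qf$, then there is $x\in\Per$ with $h(x)=\qf$ and $F^p(x)=x$.
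\item[{\rm({\bf C})}] If $x_m\in\I$ and $h(x_m)\to\qf$, then a subsequence of $(x_m)$ converges to some $x\in\I$ with $h(x)=\qf$.
\end{itemize}
\end{proposition}

\begin{proof}
({\bf P}) The $kp$-periodic sequences in $B(\qf)$ form a product of $kp$ compact intervals, and $\Phi_\qf$ maps this product continuously into itself. By Brouwer's theorem it has a fixed point there. The corresponding sequence $(n_j,\psi_j,u_j)$ is $kp$-periodic, so $F^p(x)=x$.

({\bf C}) For each $j$, the $j$-th entry of $h(x_m)$ equals $q_j$ for large $m$, and then $\psi_j(x_m)\in B_j(n_j)$. By a diagonal argument, the angles converge along a subsequence to some $\psi\in B(\qf)$. Each equation $\Phi_\qf(\psi)_j=\psi_j$ involves only three entries of $\qf$ and three angles, and is continuous in the angles, so it passes to the limit. Thus $\psi$ gives a point $x$ with itinerary $\qf$. The formula for $x$ in Lemma~\ref{lem:Equations} shows that the subsequence converges to $x$.
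\end{proof}

The spaces $\Qf$ and $\J$ are not compact. By the topological entropy of a map on such a space we mean the supremum of its entropies on compact invariant subsets.

\begin{theorem}\label{thm:Chaos}
The sets $\Per\varsubsetneq\J\subset\I$ are $F$-invariant, and $\Per$ is dense in $\J$. The maps
\[
h:\I\to\Qf,\qquad h:\J\to\Qf,\qquad h:\Per\to\Pf
\]
are continuous surjections with $h\circ F=\sigma\circ h$. Every sequence of period $p$ in $\Pf$ is the itinerary of a point of $\Per$ fixed by $F^p$. The set $\J$ accumulates at $(a_1,0)\in\partial\M$, and $F:\J\to\J$ has infinite topological entropy.
\end{theorem}

\begin{proof}
By~\eqref{eq:Commute}, $F$ restricts to a homeomorphism of $\I$. It preserves $\Per$, and hence $\J$. Continuity of $h$ was shown in Section~\ref{sec:Polygons}, and ({\bf P}) gives the claims about $\Pf$.

Any $\qf\in\Qf$ is a limit of periodic sequences, by Proposition~\ref{prop:Shift}. These are itineraries of points of $\Per$, so ({\bf C}) gives $x\in\J$ with $h(x)=\qf$. Thus $h(\J)=\Qf$, and in particular $\J\ne\Per$. Moreover, $\J$ contains points with $n_1$ arbitrarily large. They tend to $(a_1,0)$, because $|u_0|<\psi_1\le\delta_1/(2n_1-2)$.

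Finally, the invariant set $\J\cap h^{-1}(\Qf_N)$ is compact by ({\bf C}), and $h$ maps it onto $\Qf_N$. So the entropy of $F$ on $\J$ is at least $\log N$ for every $N$.
\end{proof}

Since $\J\subset\R$ is $F$-invariant, $F$ is also the first return map of $f$ to $\J$. Proposition~\ref{prop:Shift} and Theorem~\ref{thm:Chaos} therefore prove Theorem~\ref{thm:A}.

\section{From semiconjugacy to conjugacy}\label{sec:Conjugacy}

Here we prove Theorem~\ref{thm:B} in the following form.

\begin{theorem}
If $\chi$ is large enough, then $\J=\I$ and $h:\I\to\Qf$ is a homeomorphism.
\end{theorem}

\begin{proof}
The letters $c$ and $C$ denote positive constants that depend only on $\Gamma$. For a point of $\I$, the numbers $n_j$, $n_{j+1}$ and $1/\psi_j$ are comparable, and $n_j\ge c\chi$ for all $j$. We may thus assume that all angles are below $\pi/2$.

First we show that
\begin{equation}\label{eq:Tilt}
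|u_j|\ge c\,n_j^{-3/2}.
\end{equation}
Let $\psi$, $\psi'$ and $\mu$ be as in the proof of Lemma~\ref{lem:Fundamental}, and let $n$ and $\delta$ belong to the same arc as $\psi$. If $|u_j|\ge\psi/2$, we are done. Otherwise~\eqref{eq:Arc} gives $\psi<\delta/(2n-3/2)$. On the other hand, \eqref{eq:Ratio} holds on the whole interval~\eqref{eq:Interval}, so $\psi'>\mu\delta/(2n-2)$. Hence $\psi'-\mu\psi\ge c/n^2$, and~\eqref{eq:Half} gives
\[
\sin^2\frac{u_j}2\ge\sin^2\frac{\psi'}2-\sin^2\frac{\mu\psi}2
=\sin\frac{\psi'+\mu\psi}2\,\sin\frac{\psi'-\mu\psi}2\ge\frac c{n^3}.
\]
This proves~\eqref{eq:Tilt}.

Now let $x,\tilde x\in\I$ have the same itinerary, and set $D=\sup_j|u_j-\tilde u_j|<\infty$. By~\eqref{eq:Arc}, we have $|\psi_j-\tilde\psi_j|\le D/n_j$, so $|\cos\psi_j-\cos\tilde\psi_j|\le CD/n_j^2$. The tilts $u_j$ and $\tilde u_j$ have the same sign. Using first~\eqref{eq:Tilt}, and then~\eqref{eq:Node} with $r_j\ne r_{j+1}$, we get
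\[
c\,n_j^{-3/2}|u_j-\tilde u_j|\le|\cos u_j-\cos\tilde u_j|\le CD/n_j^2.
\]
Thus $D\le C\chi^{-1/2}D$. For large $\chi$ this forces $D=0$, and so $x=\tilde x$.

Therefore $h:\I\to\Qf$ is bijective, and its inverse is continuous by ({\bf C}). Since $h(\J)=\Qf$, we have $\J=\I$.
\end{proof}

\section{Asymptotic and periodic trajectories}\label{sec:Applications}

In this last section we deduce Theorem~\ref{thm:C} by choosing suitable itineraries. We write $X\asymp Y$ when $X/Y$ lies between two positive constants, and we set $W=w_1+\cdots+w_k$.

\begin{proof}[Proof of (a) and (b)]
Let $m_i\ge\chi$ be integers with $|m_{i+1}-m_i|\le\epsilon m_i$. By~\eqref{eq:Follow}, the sequence $(\sv(m_i))_{i\in\Zset}$ is admissible, and it remains so after any change of signs. During its $i$-th turn, a corresponding orbit has $\asymp m_i$ impacts, all with angles $\asymp1/m_i$.

Using steps of size at most one, we can make either end of $(m_i)$ constant, divergent, or unbounded with infinitely many returns to $\chi$. This proves (a) for counter-clockwise orbits, and time reversal gives the clockwise ones.

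Next take $m_0=\chi$, $m_{i+1}=m_i+\lfloor\epsilon m_i\rfloor$ and $m_{-i}=m_i$ for $i\ge0$. The sizes grow geometrically, so the index $l$ of an impact in the $i$-th turn satisfies $|l|\asymp m_i\asymp1/\theta_l$ for $|i|\ge2$. The free signs give uncountably many such orbits.

Finally, suppose that $l\theta_l\to0$ along some orbit. Since $\varphi_{l+1}-\varphi_l=\theta_l+\theta_{l+1}$, eventually each link passes at most one node. By Lemma~\ref{lem:Link}, the angle changes only when a node is passed. It then changes by a bounded factor, because $|u_j|<\psi'$ and~\eqref{eq:Half} give $\mu\le\sin(\psi'/2)/\sin(\psi/2)\le1$. So all angles within one turn are comparable. If a turn runs from impact $l'\ge0$ to impact $l$, then $2\pi\le C(l-l')\theta_l\le Cl\theta_l$. This is a contradiction for large $l$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $t_1=\chi/(1-\epsilon)$ and suppose that $t=q/(pW)\ge t_1$. Take integers $n_1,\ldots,n_{kp}$ with sum $q$ and $|n_j-tw_j|\le\epsilon t$, give them any signs, and repeat them periodically. By~\eqref{eq:Room} the result is admissible, so ({\bf P}) gives an orbit in $\Pi(p,q)$. Each orbit arises from at most $p$ such choices.

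For fixed $p$, we may choose $n_1,\ldots,n_{kp-1}$ freely with $|n_j-tw_j|\le\epsilon t/(kp)$, and this determines a valid $n_{kp}$. There are $\asymp q^{kp-1}$ choices, which proves the first bound. For the second, take $p=\lfloor q/(t_1W)\rfloor$ and round the numbers $tw_j$ up or down to integers with sum $q$. The signs alone give $\#\Pi(q)\ge2^{kp}/p$.
\end{proof}

\begin{proof}[Proof of (d)]
Let $K$ be the compact convex set of all $y\in[0,1]^k$ with $\sum_jy_j=1$ and $\alpha_j^-y_j\le y_{j+1}\le\alpha_j^+y_j$, indices being taken modulo $k$. All coordinates are positive on $K$. Given $y\in K$, round the numbers $(q-TW)y_j+Tw_j$ to integers $n_j$ with sum $q$. The weights satisfy $\alpha_j^-w_j<w_{j+1}<\alpha_j^+w_j$. So, if $T$ is a large constant, the $k$-periodic sequence $(n_j)$ is admissible for all large $q$. Let $g_q\in\Pi(1,q)$ be the orbit given by ({\bf P}).

A link within $\Gamma_j$ has length $2r_j\sin\psi_j$. Projecting the node onto the link from $\Gamma_j$ to $\Gamma_{j+1}$, we find that this link has length $r_j(\sin\psi_j-\sin u_j)+r_{j+1}(\sin\psi_{j+1}+\sin u_j)$. Hence
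\[
L(g_q)=\sum_{j=1}^k\big[2n_jr_j\sin\psi_j+(r_{j+1}-r_j)\sin u_j\big].
\]
Here $n_j=qy_j+\Order(1)$, $\psi_j=\delta_j/(2qy_j)+\Order(q^{-2})$ and $u_j=\Order(q^{-1})$. We expand the sines. By~\eqref{eq:Arc}, the linear terms add up to $\sum_jr_j\delta_j=|\Gamma|$, so
\[
L(g_q)=|\Gamma|+\frac{H(y)}{q^2}+\Order(q^{-3}),\qquad
H(y)=-\frac1{24}\sum_{j=1}^k\frac{r_j\delta_j^3}{y_j^2}.
\]
The image $H(K)$ is an interval $[c_-,c_+]$. By H\"older's inequality, $H$ attains its maximum only at $y=w/W$, and
\[
c_+=-\frac1{24}\Big[\sum_{j=1}^k\delta_jr_j^{1/3}\Big]^3=-\frac1{24}\Big[\int_\Gamma\kappa^{2/3}\,{\rm d}s\Big]^3.
\]
The point with coordinates $y_j=\delta_j/2\pi$ is a different point of $K$, and there $H=-\pi^2|\Gamma|/6$.
\end{proof}

\end{document}
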